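\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eqd}{\overset{\mathrm{law}}{=}}
\newcommand{\dxi}{\frac{d\xi}{(2\pi)^{d}}}
\newcommand{\dqn}{\frac{dq}{(2\pi)^{n}}}

\begin{document}

\title[Dimensional reduction for the SILT]{Dimensional reduction and exact laws for the self-intersections of the $(\alpha,d,\beta)$-superprocess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<\beta<1$. We prove that the total self-intersection local time (SILT) of the $(2,d,\beta)$-superprocess started at a point has, up to a factor $2\pi$, the law of the self-collision local time of the $(2,d-2,\beta)$-superprocess. This holds for $d=2,3$ and, after renormalization, for $d=4,5$. For $\alpha<2$ the same identity holds for a Riesz energy. We deduce the law of the SILT for $d=2$ and $d=3$.
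\end{abstract}

\maketitle

\section{Introduction and statement of results}

Our subject is the distribution of the self-intersection local time (SILT) of a superprocess with infinite variance. We begin with the notation. Throughout, $0<\alpha\le2$, $0<\beta<1$, $d\ge2$ and
\[
n=d-2 .
\]
For a finite measure $\mu$ on $\R^d=\R^2\times\R^n$ we write $\mu(\varphi)=\int\varphi\,d\mu$ and $\hat\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$, where $\xi=(\xi',q)\in\R^2\times\R^n$. The projection of $\mu$ on $\R^n$ is $\bar\mu$. The space $\R^0$ is one point of unit mass. Unimportant constants are denoted by $c$.

Let $\Delta_\alpha=-(-\Delta)^{\alpha/2}$, and let $X$ be the $(\alpha,d,\beta)$-superprocess started from $m\delta_0$, $m>0$. Thus, for bounded $\varphi\ge0$,
\[
E\big[e^{-X_t(\varphi)}\big]=e^{-mv_t(0)},\qquad
\partial_tv=\Delta_\alpha v-v^{1+\beta},\quad v_0=\varphi .
\]
The process dies out in finite time. Its jumps are of the form $r\delta_x$, and their point measure has compensator $\Pi(dr)X_t(dx)\,dt$, where
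\[
\Pi(dr)=\frac{\beta(1+\beta)}{\Gamma(1-\beta)}\,r^{-2-\beta}dr .
\]
The projection $\bar X$ is an $(\alpha,d-2,\beta)$-superprocess. Let $J$ be the point measure of the jump sizes of $X$, and put
\[
L=\int_0^\infty X_t\,dt,\qquad Q=m^2+\int r^2J(dr).
\]

Formally, the total SILT of $X$ and the self-collision local time of $\bar X$ are
\[
\int_0^\infty\!\!\int_0^\infty\!\!\iint\delta(x-y)X_s(dx)X_t(dy)\,ds\,dt
\quad\text{and}\quad
\int_0^\infty\!\!\iint\delta(x-y)\bar X_t(dx)\bar X_t(dy)\,dt .
\]
For quadratic branching, the SILT was constructed by Dynkin \cite{Dy} and renormalized by Rosen \cite{Ro}. Its Tanaka formula is due to Adler and Lewin \cite{AL}, and collision local times were introduced by Barlow, Evans and Perkins \cite{BEP}. For $\beta<1$, Mytnik and Villa \cite{MV} constructed the SILT on bounded time intervals when $d<2\alpha$, and a renormalized SILT when $2\alpha\le d<(2+(1+\beta)^{-1})\alpha$. These papers do not identify the law of the SILT. We will show that, for $\alpha=2$, the two functionals above have the same law up to a constant factor, and we will compute this law for $d=2,3$.

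For $\varepsilon\ge0$ define
\begin{align*}
\gamma_\varepsilon&=\frac\alpha2\int_{\R^d}|\xi|^{\alpha-2}e^{-\varepsilon|\xi|^\alpha}|\hat L(\xi)|^2\dxi,\\
\kappa_\varepsilon&=\int_0^\infty\!\!\int_{\R^n}e^{-\varepsilon|q|^\alpha}|\hat X_t(0,q)|^2\dqn\,dt,
\end{align*}
and let $\gamma=\gamma_0$, $\kappa=\kappa_0$. Then $\kappa$ is the self-collision local time of $\bar X$. If $\alpha=2$, then $\gamma=\int L(x)^2dx$ is the total SILT of $X$. If $\alpha<2$, then $\gamma$ is a constant multiple of the Riesz energy $\iint|x-y|^{2-d-\alpha}L(dx)L(dy)$. The renormalization constants will be
\[
c_\varepsilon=\frac\alpha2\int_{\R^d}\frac{|\xi|^{\alpha-2}e^{-\varepsilon|\xi|^\alpha}}{(1+|\xi|^\alpha)^2}\dxi,
\qquad
c'_\varepsilon=\frac12\int_{\R^n}\frac{e^{-\varepsilon|q|^\alpha}}{1+|q|^\alpha}\dqn .
\]

Our main result is the following.

\begin{theorem}\label{main}
\begin{itemize}
\item[\textbf{(a)}] Let $d-2<\alpha$. Then $\gamma$ and $\kappa$ are a.s.\ finite, and
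\[
(2\pi\gamma,\bar L,J)\eqd(\kappa,\bar L,J).
\]
\item[\textbf{(b)}] Let $\alpha\le d-2<(1+(1+\beta)^{-1})\alpha$. Then the limits
\[
\tilde\gamma=\lim_{\varepsilon\downarrow0}(\gamma_\varepsilon-c_\varepsilon Q),\qquad
\tilde\kappa=\lim_{\varepsilon\downarrow0}(\kappa_\varepsilon-c'_\varepsilon Q)
\]
exist in probability, and
\[
(2\pi\tilde\gamma,\bar L,J)\eqd(\tilde\kappa,\bar L,J).
\]
\end{itemize}
\end{theorem}

For $\alpha=2$, part (a) covers $d=2,3$ and part (b) covers $d=4,5$. These are all the dimensions $d\ge2$ treated in \cite{MV}. Unlike $\gamma$, the variable $\kappa$ is an additive functional of a Markov process, and this leads to explicit formulas.

\begin{theorem}\label{laws}
\begin{itemize}
\item[\textbf{(a)}] Let $d=2$. Then, for every $\alpha\in(0,2]$,
\[
\gamma\eqd\frac{(2+\beta)\,m^{2+\beta}}{8\pi}\cdot\frac{\mathbf Z^2}{\mathbf B},
\]
where $\mathbf Z$ and $\mathbf B$ are independent, $E[e^{-\lambda\mathbf Z}]=\exp(-\lambda^{2/(2+\beta)})$, and $\mathbf B$ has the Beta law with parameters $\frac12$ and $\frac{\beta}{4+2\beta}$.
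\item[\textbf{(b)}] Let $d=3$ and $\alpha=2$. The operator
\[
\mathcal H=-\frac{d^2}{dw^2}+w^2(iw)^\beta\qquad\text{on }L^2(\R)
\]
has exactly one eigenvalue of smallest real part. This eigenvalue is simple, its eigenfunction $\phi$ satisfies $\int\phi^2\neq0$, and for all $\lambda>0$
\begin{equation}\label{BB}
E\big[e^{-2\pi\lambda\gamma}\big]=\frac{\int_\R e^{-imsw}\phi(w)^2dw}{\int_\R\phi(w)^2dw},
\qquad s=\Big(\frac{2+\beta}{2}\,\lambda^2\Big)^{1/(4+\beta)} .
\end{equation}
\end{itemize}
\end{theorem}

Complex powers are taken with the principal branch. The operator $\mathcal H$ is the $\mathcal{PT}$-symmetric oscillator of Bender and Boettcher \cite{BB}. Its spectrum is real \cite{DDT}, but we will not use this fact.

\begin{remark}
The identities concern the whole lifetime of a process started at one point. For $\alpha<2$ they involve the Riesz kernel and not the delta function. Our counterterm depends only on the jump sizes; it is compared with that of \cite{MV} in Remark~\ref{compare}. We do not address the non-existence conjecture in \cite[Remark 1]{MV}.
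\end{remark}

\begin{remark}
Theorem~\ref{main} is a form of the dimensional reduction that Parisi and Sourlas \cite{PS} predicted for branched polymers. The closest earlier results are those of Brydges and Imbrie \cite{BI} and Imbrie \cite{Im2}. They relate polymers made of finitely many monomers, undirected in dimension $n+2$ and directed in dimension $n+1$, to a repulsive gas in dimension $n$. The Airy scaling function found in \cite{Ca1,Im1} corresponds formally to $\beta=1$, $\alpha=d=2$. Rigorous reduction for elliptic stochastic equations is proved in \cite{ADG}.

Several of our tools come from that literature. Reduction diagram by diagram goes back to \cite{AIM}, and the matrix-tree theorem is used for dimensional reduction in \cite{Ca2}. The pairing of the symbol $|\xi|^\alpha$ with the kernel $|\xi|^{\alpha-2}$ appears in \cite{BTTS}. Gluing points of equal height in a random tree is the breadth-first construction of Miermont and Sen \cite{MS}. The integration by parts in Section~\ref{sec:laws} is the one behind the complex Langevin method \cite{Pa}. The contribution here is an identity in law for superprocesses of infinite variance, valid also when both sides must be renormalized, together with the explicit laws.
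\end{remark}

The functionals above have no moments, and mollification breaks the graph identity on which the proof rests. We deal with the first difficulty by an equivalent change of measure that tempers the jumps. We deal with the second by replacing $\R^n$ with a lattice. Section~\ref{sec:main} derives Theorem~\ref{main} from two propositions: the identity on the lattice, proved in Section~\ref{sec:graph}, and an estimate uniform in the mesh, proved in Section~\ref{sec:frac}. Theorem~\ref{laws} is proved in Section~\ref{sec:laws}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

For $0<a\le1$ let $E_a=a\Z^n$, with the measure $dy$ that gives mass $a^n$ to each point, and let
\[
B_a=(-\pi/a,\pi/a]^n,\qquad \Psi_a(q)=2a^{-2}\sum_{i=1}^n(1-\cos aq_i).
\]
Let $E_0=B_0=\R^n$ and $\Psi_0(q)=|q|^2$. Put $\Phi(z)=z^{\alpha/2}$ and $\zeta=\zeta_a(\xi)=|\xi'|^2+\Psi_a(q)$. Then
\begin{equation}\label{symbol}
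4\pi^{-2}|\xi|^2\le\zeta_a(\xi)\le|\xi|^2,\qquad \xi\in\R^2\times B_a .
\end{equation}
Let $X^a$ be the superprocess on $\R^2\times E_a$ with the same branching and initial state as $X$, whose motion is the L\'evy process with exponent $\Phi(\zeta_a)$. We denote the semigroup of this motion by $S_t$. Thus $X^0=X$, and the law of the total mass process does not depend on $a$. When $a$ is fixed we write $X,L$ for $X^a,L^a$, and integrals in $\xi$ and $q$ are taken over $\R^2\times B_a$ and $B_a$.

Call a Borel function $f$ on $(0,\infty)$ \emph{admissible} if $0\le f(r)\le cr^2$.

\begin{lemma}\label{tilt}
Let $f$ be admissible. There is $\theta>0$ such that
\[
P^f=e^{\theta m-J(f)-L(1)}\cdot P
\]
is a probability measure equivalent to $P$. Under $P^f$, the process $X^a$ is the superprocess with the same motion and with branching mechanism
\[
bu+\int(e^{-ru}-1+ru)\varrho(r)\Pi(dr),
\]
where $\varrho(r)=e^{-\theta r-f(r)}$ and $b=\int r(1-\varrho(r))\Pi(dr)\in(0,\infty)$. Moreover, $\Xi=L(1)+\sup_tX_t(1)$ has a finite exponential moment under $P^f$.
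\end{lemma}

\begin{proof}
The integral $\int(\varrho-1+\theta r)\,d\Pi$ is continuous in $\theta$, is non-positive at $\theta=0$, and tends to infinity with $\theta$. Choose $\theta$ so that it equals $1$. By It\^o's formula,
\[
D_t=\exp\Big(\theta m-\theta X_t(1)-\sum_{s\le t}f(\Delta X_s(1))-\int_0^tX_s(1)\,ds\Big)
\]
is a bounded martingale, which a jump of size $r$ multiplies by $\varrho(r)$. Its limit is the stated density, and this is a.s.\ positive. By Girsanov's theorem, the compensator of the jumps under $P^f$ is $\varrho(r)\Pi(dr)X_t(dx)dt$, and $X_t(\varphi)$ acquires the drift $-bX_t(\varphi)$. This is the martingale problem of the stated superprocess, which is well posed \cite{ER}.

Finally, $E^f[e^{L(1)}]\le e^{\theta m}$, and optional stopping of $D$ gives
$P^f(\sup_tX_t(1)>x)\le e^{\theta(m-x)}$.
\end{proof}

We will use two consequences of the lemma.
\begin{itemize}
\item[(C1)] If $(I,\bar L)$ and $(I',\bar L)$ have the same law under every $P^f$, then $(I,\bar L,J)$ and $(I',\bar L,J)$ have the same law under $P$, and hence under every $P^f$. This is uniqueness for Laplace functionals.
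\item[(C2)] If $0\le I\le c\,\Xi^2$, then the law under $P^f$ of $(I,\hat L(0,q_1),\dots,\hat L(0,q_j))$ is determined by its mixed moments, among laws on $[0,\infty)\times\mathbb C^j$. Indeed, replacing $I$ by $\pm\sqrt I$, with an independent fair sign, gives a vector with an exponential moment. Note that the conjugate of $\hat L(0,q)$ is $\hat L(0,-q)$.
\end{itemize}

Put $\chi_p=\int r^p\varrho(r)\Pi(dr)$, which is finite for all $p>1+\beta$. Let $\mathcal T_N$ be the set of isomorphism classes of trees with a root $o$, with $N$ leaves labelled $1,\dots,N$, and whose remaining (\emph{internal}) vertices have degree at least $3$. The root may have any positive degree. Each edge $e$ runs from a parent $e^-$ to a child $e^+$. The weight of $F\in\mathcal T_N$ is
\[
w(F)=m^{\deg o}\prod_{v\text{ internal}}\chi_{\deg v-1}.
\]
The following moment formula is standard; see \cite{Dy} and \cite[Remark 2]{MV}.

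\begin{lemma}\label{trees}
For bounded Borel $\varphi_i$ and $s_1,\dots,s_N>0$,
\begin{equation}\label{treeformula}
E^f\Big[\prod_{i=1}^NX_{s_i}(\varphi_i)\Big]=\sum_{F\in\mathcal T_N}w(F)\int\prod_e e^{-bt_e}S_{t_e}(x_{e^-},dx_{e^+})\prod_{i=1}^N\varphi_i(x_i)\prod_{v\text{ internal}}ds_v .
\end{equation}
Here $s_o=0$, $x_o=0$, $t_e=s_{e^+}-s_{e^-}$, and the integral is over the set where all $t_e$ are positive.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,N\}$ let $v_I(s,x)$ be the joint cumulant of the $X_{s_i}(\varphi_i)$, $i\in I$, for the process started from $\delta_x$ at time $s$. Set it to zero if $s>\min_{i\in I}s_i$. Differentiating the log-Laplace equation gives $v_{\{i\}}(s)=e^{-b(s_i-s)}S_{s_i-s}\varphi_i$ and, for $|I|\ge2$,
\[
v_I(s)=\int_s^\infty e^{-b(t-s)}S_{t-s}\Big(\sum_{\mathcal P}\chi_{|\mathcal P|}\prod_{I'\in\mathcal P}v_{I'}(t)\Big)dt,
\]
where $\mathcal P$ runs over the partitions of $I$ with at least two blocks. The moment is the sum of $\prod_{I\in\mathcal P}mv_I(0,0)$ over all partitions $\mathcal P$ of $\{1,\dots,N\}$. Now iterate the recursion.
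\end{proof}

\begin{lemma}\label{cont}
Let $a_l\to0$, $a_l\ge0$, and let $\omega_l\to\omega$ weakly as finite measures on $\R^d$. Let $I_l$ be either $\int|\hat L^{a_l}|^2d\omega_l$ or $\int_0^\infty\!\int|\hat X^{a_l}_t|^2d\omega_l\,dt$. Then
\[
\big(I_l,\,Q,\,\hat L^{a_l}(0,q_1),\dots,\hat L^{a_l}(0,q_j)\big)
\]
converges in law to the corresponding vector for $X$ and $\omega$, under every $P^f$ and under $P$.
\end{lemma}

\begin{proof}
First omit $Q$. Take $\varphi_i(x)=e^{i\xi_i\cdot x}$ in \eqref{treeformula}. The spatial integral equals $\prod_e\exp(-t_e\Phi(\zeta_a(\xi_e)))$, where $\xi_e$ is the sum of the $\xi_i$ over the leaves descending from $e$. It is bounded by $1$ and is jointly continuous in $a$ and the frequencies. The time integrals are finite because $\Xi$ has all moments. Hence each mixed moment is the integral, against a power of $\omega_l$, of a bounded function that is jointly continuous in $a$ and the frequencies. So the moments converge, and (C2) gives convergence in law under $P^f$.

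Applying this to $f(r)+ur^2$ for all $u\ge0$ inserts a factor $e^{-uQ}$, and so gives joint convergence with $Q$. Finally, $dP/dP^0$ is a continuous function of $L(1)=\hat L(0,0)$, whose law does not depend on $l$. This gives the convergence under $P$.
\end{proof}

Define
\[
\gamma^a=\int\Phi'(\zeta)|\hat L^a(\xi)|^2\dxi,\qquad
\kappa^a=\int_0^\infty\!\!\int|\hat X^a_t(0,q)|^2\dqn\,dt .
\]

\begin{proposition}\label{lattice}
For every $d\ge2$ and $a>0$, the variables $\gamma^a,\kappa^a$ are a.s.\ finite and
\[
(2\pi\gamma^a,\bar L^a,J)\eqd(\kappa^a,\bar L^a,J).
\]
\end{proposition}

The proof is given in Section~\ref{sec:graph}. Now fix an admissible $f$. For $0\le a\le1$ and $\delta>0$ put
\begin{align*}
\Gamma^a_\delta&=\int e^{-\delta\zeta}\,\Phi'(\zeta)\Big(|\hat L^a(\xi)|^2-\frac{Q}{(b+\Phi(\zeta))^2}\Big)\dxi,\\
K^a_\delta&=\int e^{-\delta\Psi_a}\Big(\int_0^\infty|\hat X^a_t(0,q)|^2dt-\frac{Q}{2(b+\Phi(\Psi_a))}\Big)\dqn .
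\end{align*}

\begin{proposition}\label{uniform}
Let $1\le n<(1+(1+\beta)^{-1})\alpha$. There are $\eta>0$ and $c<\infty$ such that, for all $a\in[0,1]$ and $0<\delta'<\delta$,
\[
E^f|\Gamma^a_{\delta'}-\Gamma^a_\delta|+E^f|K^a_{\delta'}-K^a_\delta|\le c\,(\delta\wedge1)^\eta .
\]
\end{proposition}

The proof is given in Section~\ref{sec:frac}.

\begin{proof}[Proof of Theorem \ref{main}]
If $n=0$, then $X^a=X$ and the theorem is Proposition~\ref{lattice}. Let $n\ge1$ and work under $P^f$. By Proposition~\ref{uniform}, $\Gamma^a_\delta$ and $K^a_\delta$ have limits $\Gamma^a$ and $K^a$ in $L^1$ as $\delta\downarrow0$, and the convergence is uniform in $a$. Polar coordinates give, for $z\ge0$,
\begin{equation}\label{polar}
2\pi\int_{\R^2}\frac{\Phi'(|\xi'|^2+z)}{(b+\Phi(|\xi'|^2+z))^2}\frac{d\xi'}{(2\pi)^2}=\frac1{2(b+\Phi(z))}.
\end{equation}
Hence, for $a>0$, the differences $2\pi(\gamma^a-\Gamma^a)$ and $\kappa^a-K^a$ are the same finite multiple of $Q$. By Proposition~\ref{lattice},
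\begin{equation}\label{ida}
(2\pi\Gamma^a,Q,\bar L^a)\eqd(K^a,Q,\bar L^a).
\end{equation}
For fixed $\delta$, the weights and constants in $\Gamma^a_\delta$ and $K^a_\delta$ converge as $a\downarrow0$, by \eqref{symbol} and dominated convergence. So Lemma~\ref{cont} applies to these variables. Together with the uniformity in $a$, this shows that \eqref{ida} also holds for $a=0$.

Let $\sigma$ be the subordinator with Laplace exponent $\Phi$. Averaging $\Gamma^0_\delta$ over the law of $\sigma_\varepsilon$ gives
\[
\gamma_\varepsilon-c_\varepsilon Q=\int\Gamma^0_\delta\,P(\sigma_\varepsilon\in d\delta)
+Q\int e^{-\varepsilon\Phi}\,\Phi'\Big(\frac1{(b+\Phi)^2}-\frac1{(1+\Phi)^2}\Big)\dxi,
\]
where $\Phi$ and $\Phi'$ are evaluated at $|\xi|^2$. The analogous formula holds for $\kappa_\varepsilon$. By Proposition~\ref{uniform}, monotone convergence and \eqref{polar},
\[
2\pi(\gamma_\varepsilon-c_\varepsilon Q)\to2\pi\Gamma^0+C_bQ,\qquad
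\kappa_\varepsilon-c'_\varepsilon Q\to K^0+C_bQ
\]
in $P^f$-probability, where
\[
C_b=\frac12\int_{\R^n}\Big(\frac1{b+|q|^\alpha}-\frac1{1+|q|^\alpha}\Big)\dqn .
\]
This constant is finite because $n<2\alpha$. As $P^f$ and $P$ are equivalent, $\tilde\gamma$ and $\tilde\kappa$ exist as limits in $P$-probability. By \eqref{ida} with $a=0$, the pairs $(2\pi\tilde\gamma,\bar L)$ and $(\tilde\kappa,\bar L)$ have the same law under every $P^f$. Now (C1) proves part (b).

The argument also applies when $n<\alpha$. In that case $2\pi c_0=c_0'<\infty$ by \eqref{polar}, so $\gamma=\tilde\gamma+c_0Q$ and $\kappa=\tilde\kappa+2\pi c_0Q$. This proves part (a).
\end{proof}

\section{Dimensional reduction for $X^a$ --- proof of Proposition \ref{lattice}}\label{sec:graph}

Fix $a>0$, an admissible $f$, and integers $k\ge1$, $j\ge0$. Let $\Theta=\prod_{i=1}^j\hat L(0,q_i)$. By Parseval's identity,
\begin{equation}\label{parseval}
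\kappa^a=a^{-n}\int_0^\infty\sum_{y\in E_a}\bar X_t(\{y\})^2\,dt\le a^{-n}\,\Xi^2 .
\end{equation}
In view of (C1) and (C2), it is enough to prove that
\begin{equation}\label{moments}
E^f\big[(2\pi\gamma^a)^k\Theta\big]=E^f\big[(\kappa^a)^k\Theta\big].
\end{equation}

Let $\bar h_\ell$ be the heat kernel on $E_a$, with Fourier transform $e^{-\ell\Psi_a}$. Let
\[
h_\ell(x,y)=(4\pi\ell)^{-1}e^{-|x|^2/4\ell}\,\bar h_\ell(y),\qquad(x,y)\in\R^2\times E_a .
\]
Let $\nu(d\ell)=\int_0^\infty e^{-bt}P(\sigma_t\in d\ell)\,dt$, with $\sigma$ the subordinator used above. This is a finite measure, $\nu(d\ell)\le c\,\ell^{\alpha/2-1}d\ell$, and
\begin{equation}\label{nu}
\int e^{-z\ell}\nu(d\ell)=\frac1{b+\Phi(z)},\qquad
\int e^{-z\ell}\ell\,\nu(d\ell)=\frac{\Phi'(z)}{(b+\Phi(z))^2}.
\end{equation}

We will expand both sides of \eqref{moments} over trees $F\in\mathcal T_{2k+j}$. For each $i\le k$, the leaves $2i-1$ and $2i$ belong to one factor $\gamma^a$ or $\kappa^a$. Join the two edges ending at these leaves into a single edge. The result is a connected multigraph $G$, possibly with loops. It has $k$ independent cycles, a root $o$ and $j$ labelled leaves, and all its other vertices have degree at least $3$. Let $\mathcal G$ be the finite set of isomorphism classes of such graphs.

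The edges that were not joined form a spanning tree $T$ of $G$, and the $k$ edges outside $T$ come numbered and oriented. Conversely, these data determine $F$. The weight $w(F)=w(G)$ depends only on $G$. Let $\operatorname{Aut}G$ be the group of automorphisms that fix $o$ and the labelled leaves, acting on half-edges. It acts freely on the data, because a rooted tree with labelled leaves has no symmetries. Therefore, if $I(F)=I(G,T)$ does not depend on the numbering and the orientations,
\begin{equation}\label{regroup}
\sum_{F\in\mathcal T_{2k+j}}w(F)I(F)=2^kk!\sum_{G\in\mathcal G}\frac{w(G)}{|\operatorname{Aut}G|}\sum_{T}I(G,T),
\end{equation}
where $T$ runs over all spanning trees of $G$.

For edge lengths $\ell=(\ell_e)$ put
\[
W_G(\ell)=\int\prod_{e=uv}\bar h_{\ell_e}(y_u-y_v)\prod_{l=1}^je^{iq_l\cdot y_l}\prod_{v\ne o}dy_v,\qquad
\mathcal W_G=\int W_G(\ell)\prod_e\nu(d\ell_e).
\]
Here $y_o=0$, and $y_1,\dots,y_j$ are the positions of the labelled leaves. Bounding the kernels outside a spanning tree by $a^{-n}$ shows that $|W_G|\le a^{-nk}$. Let
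\[
\mathcal M=2^kk!\sum_{G\in\mathcal G}\frac{w(G)}{|\operatorname{Aut}G|}\,\mathcal W_G .
\]

\begin{lemma}\label{undirected}
$E^f[(\gamma^a)^k\Theta]=(4\pi)^{-k}\mathcal M$.
\end{lemma}

\begin{proof}
Insert a factor $e^{-\delta\zeta}$ in the definition of $\gamma^a$, and call the result $\gamma^{a,\delta}$. This is the integral of a bounded kernel against $L\otimes L$, so Lemma~\ref{trees} applies. All times are integrated freely. Hence each edge of $F$ carries the resolvent kernel $\int h_\ell\,\nu(d\ell)$, whose Fourier transform is $(b+\Phi(\zeta))^{-1}$.

Integrate over the positions of the leaves $2i-1$ and $2i$. The joined edge then carries the kernel with Fourier transform $e^{-\delta\zeta}\Phi'(\zeta)(b+\Phi(\zeta))^{-2}$. By \eqref{nu}, this kernel is $\int h_{\ell+\delta}\,\ell\,\nu(d\ell)$.

The integral over the planar coordinates is Gaussian. Let $\Lambda$ be the Laplacian matrix of $G$ with conductances $1/\ell_e$, with the row and column of $o$ deleted. Since there are exactly two planar coordinates,
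\[
\int\prod_{e=uv}\frac{e^{-|x_u-x_v|^2/4\ell_e}}{4\pi\ell_e}\prod_{v\ne o}dx_v
=\frac{(4\pi)^{-k}}{\det\Lambda\,\prod_e\ell_e}.
\]
By Kirchhoff's matrix-tree theorem, $\det\Lambda=\sum_T\prod_{e\in T}\ell_e^{-1}$. The denominator is therefore
\[
U_G(\ell)=\sum_T\prod_{e\notin T}\ell_e .
\]
Writing $\ell^\delta_e=\ell_e+\delta1_{\{e\notin T\}}$, we find that the contribution of $(G,T)$ is
\[
I_\delta(G,T)=(4\pi)^{-k}\int\frac{\prod_{e\notin T}\ell_e}{U_G(\ell^\delta)}\,W_G(\ell^\delta)\prod_e\nu(d\ell_e).
\]
The fraction is at most $1$, and at $\delta=0$ its sum over $T$ equals $1$. By dominated convergence, $\sum_TI_\delta(G,T)\to(4\pi)^{-k}\mathcal W_G$ as $\delta\downarrow0$.

Now use \eqref{regroup}. As $\gamma^{a,\delta}\uparrow\gamma^a$, the case $j=0$ follows by monotone convergence, and it shows that $\gamma^a$ has all moments. The general case follows by dominated convergence.
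\end{proof}

\begin{lemma}\label{directed}
$E^f[(\kappa^a)^k\Theta]=2^{-k}\mathcal M$.
\end{lemma}

\begin{proof}
Let $\bar p_t$ be the transition density of the motion of $\bar X$, and apply Lemma~\ref{trees} to \eqref{parseval}. The durations $t_e$, $e\in T$, are integrated freely over $(0,\infty)$. The time $s_v$ of a vertex $v$ is the length of the path in $T$ from $o$ to $v$.

Consider a joined edge $e=uv$. Its two leaves have a common time $s>s_u\vee s_v$. Its total duration $t_e=2s-s_u-s_v$ therefore ranges over $(|s_u-s_v|,\infty)$, and $ds=dt_e/2$. Summing over the common position of the two leaves gives the kernel $e^{-bt_e}\bar p_{t_e}(y_u-y_v)$. Hence
\[
I(G,T)=2^{-k}\int_{C_T}\widetilde W_G(t)\prod_ee^{-bt_e}dt_e ,
\]
where $\widetilde W_G$ is $W_G$ with $\bar p$ in place of $\bar h$, and
\[
C_T=\{t:\ t_e>|s_u-s_v|\ \text{for all } e=uv\notin T\}.
\]

We claim that almost every $t$ lies in exactly one $C_T$. For almost every $t$, each vertex has a unique shortest path to $o$ in the graph with edge lengths $t_e$. These paths form a spanning tree $T^*$. The triangle inequality gives $t\in C_{T^*}$, since an equality would produce a second shortest path. Conversely, if $t\in C_T$, then $|s_u-s_v|\le t_e$ for every edge $e=uv$. So the paths of $T$ are shortest paths, and $T=T^*$.

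Thus summing over $T$ removes the restriction on $t$. Since $\int_0^\infty e^{-bt}\bar p_t\,dt=\int\bar h_\ell\,\nu(d\ell)$, we get $\sum_TI(G,T)=2^{-k}\mathcal W_G$. The lemma follows from \eqref{regroup}.
\end{proof}

Lemmas~\ref{undirected} and~\ref{directed} give \eqref{moments}, and Proposition~\ref{lattice} is proved.

\section{Proof of Proposition \ref{uniform}: Tanaka formulas and fractional moments}\label{sec:frac}

As in \cite{MV}, we write the renormalized functionals as stochastic integrals and bound a moment of order $p\in(1+\beta,2)$. Here the bound must be uniform in $a$, and no constant in this section depends on $a$. We work under $P^f$, and use the kernels $h_\ell,\bar h_\ell$ also for $a=0$. By the assumption on $n$, we can fix
\begin{equation}\label{choice}
p\in(1+\beta,2)\quad\text{and}\quad\alpha'\in[0,\alpha\wedge n)\quad\text{such that}\quad n<\alpha+\alpha'/p .
\end{equation}

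Let $Y$ be either $X$ or $\bar X$. Denote by $S_t$ and $p_t$ the semigroup and the density of its motion, and by $M$ its martingale measure, that is, the compensated sum of its jumps. Define the translation invariant norm
\[
\|H\|_*=\sup_x\Big(\int_0^\infty e^{-bt/4}S_t(|H|^p)(x)\,dt\Big)^{1/p}\le c\|H\|_\infty .
\]

\begin{lemma}\label{frac}
Let $H$ be a real function with integrable Fourier transform. Let
\[
A_t(x)=mH(x)+\int_0^t\!\!\int H(x-y)M(ds,dy)\qquad\text{or}\qquad A_t(x)=Y_t(H(x-\cdot)).
\]
Then
\[
E^f\Big|\int_0^\infty\!\!\int A_{t-}(x)M(dt,dx)\Big|^p\le c\|H\|_*^p .
\]
\end{lemma}

\begin{proof}
We use the Burkholder--Davis--Gundy inequality, the bound $(\sum z_i^2)^{p/2}\le\sum|z_i|^p$, and $\chi_p<\infty$. They reduce the claim to
\begin{equation}\label{goal}
\int_0^\infty E^f\big[Y_t(|A_t|^p)\big]dt\le c\|H\|_*^p .
\end{equation}

Put $g=|H|^p$. In the first case let $H_u=H$ and $\iota=0$. In the second let $H_u=e^{-bu}S_uH$ and $\iota=1$. By Jensen's inequality, $|H_u|^p\le g_u:=S_{\iota u}g$ in both cases. Fix $t$, $x$ and $\epsilon>0$, and consider the martingales on $[0,t]$
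\begin{align*}
B_s&=mH_t(x)+\int_0^s\!\!\int H_{t-u}(x-y)M(du,dy),\\
U_s&=e^{-b(t-s)}Y_s\big(p_{t-s+\epsilon}(x-\cdot)\big).
\end{align*}
They have moments of all orders, $U\ge0$, and $B_t=A_t(x)$. A jump $r\delta_y$ at time $s$ changes them by
\[
\Delta B=rH_{t-s}(x-y),\qquad \Delta U=re^{-b(t-s)}p_{t-s+\epsilon}(x-y).
\]
The derivative of $|z|^p$ is H\"older continuous of order $p-1$. So the jump of $U|B|^p$, minus its linear part in $(\Delta U,\Delta B)$, is at most
\[
c\,(U+\Delta U)|\Delta B|^p+p\,\Delta U\,|B|^{p-1}|\Delta B| .
\]
In the last term we use Young's inequality in the form
\[
p|B|^{p-1}|H_{t-s}|\le\frac b{4\chi_2}|B|^p+c\,g_{t-s}.
\]
Apply It\^o's formula, first with $(B^2+\epsilon')^{p/2}$ in place of $|B|^p$, and let $\epsilon'\downarrow0$. For $s'\le t$ we obtain
\[
E^f\big[U_{s'}|B_{s'}|^p\big]\le U_0|B_0|^p+\int_0^{s'}\Big(\frac b4E^f\big[U_s|B_s|^p\big]+c\,E^f[R_s]\Big)ds,
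\]
where
\[
R_s=U_s\,Y_s\big(g_{t-s}(x-\cdot)\big)+e^{-b(t-s)}Y_s\big((p_{t-s+\epsilon}\,g_{t-s})(x-\cdot)\big).
\]

Now use Gronwall's lemma and integrate in $x$. With $G_u=e^{-3bu/4}S_{(1+\iota)u+\epsilon}\,g$, this gives
\begin{multline*}
E^f\big[Y_t(S_\epsilon|A_t|^p)\big]\le m^{1+p}G_t(0)\\
+c\int_0^te^{bs/4}E^f\Big[\iint G_{t-s}(y-y')Y_s(dy)Y_s(dy')+G_{t-s}(0)Y_s(1)\Big]ds .
\end{multline*}
We have $\sup_y\int_0^\infty G_u(y)\,du\le\|H\|_*^p$. Also $E^f[Y_s(1)+Y_s(1)^2]\le ce^{-bs}$ by Lemma~\ref{trees}. Hence the integral of the right side over $t$ is at most $c\|H\|_*^p$.

By Fourier inversion, $A_t$ is continuous in $x$. So Fatou's lemma gives \eqref{goal} as $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Let $M$ and $\bar M$ be the martingale measures of $X$ and $\bar X$. Fix $\xi$, and put $z=b+\Phi(\zeta)$ and $\hat M_t=\int_0^t\!\int e^{i\xi\cdot x}M(ds,dx)$. The martingale problem reads
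\[
\hat X_t=m-z\int_0^t\hat X_s\,ds+\hat M_t .
\]
Since $X$ dies out, $z\hat L=m+\hat M_\infty$. It\^o's formula for $|m+\hat M_t|^2$ and for $|\hat X_t|^2$ gives
\begin{align}
z^2|\hat L|^2-Q&=2\operatorname{Re}\int_0^\infty\overline{(m+\hat M_{t-})}\,d\hat M_t,\label{ito1}\\
2z\int_0^\infty|\hat X_t|^2dt-Q&=2\operatorname{Re}\int_0^\infty\overline{\hat X_{t-}}\,d\hat M_t .\label{ito2}
\end{align}
These stochastic integrals are bounded in $L^2$ uniformly in $\xi$, because $Q$ and $\Xi$ have all moments. By the stochastic Fubini theorem and \eqref{nu}, we get the Tanaka formulas
\begin{align*}
\Gamma^a_{\delta'}-\Gamma^a_\delta&=2\int_0^\infty\!\!\int\Big(mH(x)+\int_0^{t-}\!\!\int H(x-y)M(ds,dy)\Big)M(dt,dx),\\
K^a_{\delta'}-K^a_\delta&=\int_0^\infty\!\!\int\bar X_{t-}\big(\bar H(y-\cdot)\big)\bar M(dt,dy),
\end{align*}
where
\[
H=\int(h_{\ell+\delta'}-h_{\ell+\delta})\,\ell\,\nu(d\ell),\qquad
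\bar H=\int(\bar h_{\ell+\delta'}-\bar h_{\ell+\delta})\,\nu(d\ell).
\]
By Lemma~\ref{frac}, it remains to bound $\|H\|_*$ and $\|\bar H\|_*$.

From \eqref{symbol} we have $\|h_\ell\|_\infty\le c\ell^{-d/2}$ and $b/4+\Phi(\zeta)\ge c|\xi|^{\alpha'}$. Hence
\begin{equation}\label{b1}
\|h_\ell\|_*^p\le\|h_\ell\|_\infty^{p-1}\int\frac{e^{-\ell\zeta}}{b/4+\Phi(\zeta)}\dxi\le c\,\ell^{-dp/2+\alpha'/2}.
\end{equation}
Also
\begin{equation}\label{b2}
\|h_{\ell+\delta'}-h_{\ell+\delta}\|_*\le c\int e^{-\ell\zeta}(1\wedge\delta\zeta)\,d\xi\le c\,\ell^{-d/2}\big(1\wedge(\delta/\ell)\big).
\end{equation}
By \eqref{choice} we can take $\eta\in(0,1)$ so small that $\vartheta=(1-\eta)\alpha'/(2p)-\eta$ satisfies $\alpha+2\vartheta>n$. For $\ell\le1$, a geometric mean of the bounds from \eqref{b1} and \eqref{b2} gives
\[
\|h_{\ell+\delta'}-h_{\ell+\delta}\|_*\le c\,(\delta\wedge1)^\eta\,\ell^{-d/2+\vartheta}.
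\]
For $\ell>1$ we use \eqref{b2}. Since $\alpha'<n$, the same bounds hold for $\bar h$, with $n$ in place of $d$. As $\ell\cdot\ell^{-d/2}=\ell^{-n/2}$, we conclude that
\[
\|H\|_*+\|\bar H\|_*\le c\,(\delta\wedge1)^\eta\Big(\int_0^1\ell^{(\alpha+2\vartheta-n)/2-1}d\ell+\nu([1,\infty))\Big)\le c\,(\delta\wedge1)^\eta .\qedhere
\]
\end{proof}

\begin{remark}\label{compare}
Let $\alpha=2$ and $d=4,5$. In our normalization, the approximation of \cite{MV} over the whole time axis is $\frac12\gamma_\varepsilon$, and its counterterm is
\[
\int_0^\infty\!\!\int\frac{e^{-\varepsilon|\xi|^2}}{\lambda+|\xi|^2}|\hat X_t(\xi)|^2\dxi\,dt,\qquad\lambda>0 .
\]
The function $(\lambda+z)^{-1}(b+z)^{-1}$ is the Laplace transform of a density bounded by $\ell e^{-c\ell}$. So \eqref{ito2}, Lemma~\ref{frac} and the estimates above show that this counterterm is $\frac12c_\varepsilon Q$ plus a term that converges in probability. Thus the two renormalizations remove the same divergence, and they differ by a finite random variable.
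\end{remark}

\section{Proof of Theorem \ref{laws}: the explicit laws}\label{sec:laws}

\begin{proof}[Proof of part \textbf{(a)}]
Here $\kappa=\int_0^\infty X_t(1)^2dt$. Let $Y$ be the spectrally positive L\'evy process with $Y_0=m$ and $E[e^{-u(Y_1-m)}]=\exp(u^{1+\beta})$, and let $T_0$ be its hitting time of $0$. By Lamperti's representation \cite{CLU}, $X_t(1)=Y(\int_0^tX_s(1)ds)$. Hence $\kappa=\int_0^{T_0}Y_s\,ds$. Letemplier and Simon \cite[Theorem and Remark 1(b)]{LS} proved that this area has the law of $\frac{2+\beta}4m^{2+\beta}\mathbf Z^2/\mathbf B$. Now apply Theorem~\ref{main}(a).
\end{proof}

From now on $\alpha=2$ and $n=1$. Let $V(w)=w^2(iw)^\beta$, so that
\[
\operatorname{Re}V(w)=\cos(\pi\beta/2)|w|^{2+\beta}.
\]
We recall some standard facts about $\mathcal H$. It is defined by the closed sectorial form $\int(|\phi'|^2+V|\phi|^2)$, and it has compact resolvent. The Feynman--Kac formula gives $e^{-\tau\mathcal H}$ a continuous symmetric kernel. By comparison with the harmonic oscillator, this kernel has Gaussian decay in both variables. Hence $e^{-\tau\mathcal H}$ is of trace class, its traces against bounded multipliers are integrals over the diagonal, and the eigenfunctions have Gaussian decay. Each eigenspace is one-dimensional, because the Wronskian of two eigenfunctions is constant and integrable.

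Fix $\lambda>0$, let $s$ be as in \eqref{BB}, and let $e_m$ be multiplication by $e^{-imsw}$. For $R>0$ put
\[
\kappa^{a,R}=\frac1R\sum_{q\in(2\pi/R)\Z\cap B_a}\int_0^\infty|\hat X^a_t(0,q)|^2dt .
\]
By \eqref{ito2}, the term with frequency $q$ has mean at most $c/(1+q^2)$ under $P^0$. So inserting a factor $e^{-\delta q^2}$ changes $\kappa^{a,R}$ and $\kappa$ by at most $c\sqrt\delta$ in $L^1(P^0)$, uniformly in $a$ and $R$. The law of $dP/dP^0$ does not depend on $a$, so this change is also uniformly small in $P$-probability. Lemma~\ref{cont} then shows that, in law under $P$,
\begin{equation}\label{limits}
\kappa^{a,R}\to\kappa^{0,R}\quad(a\downarrow0),\qquad\kappa^{0,R}\to\kappa\quad(R\to\infty).
\end{equation}

\begin{lemma}\label{trace}
Let $\tau=\lambda R/(2s^2)$. Then
\[
\operatorname{Tr}\big(e_me^{-\tau\mathcal H}\big)=\operatorname{Tr}\big(e^{-\tau\mathcal H}\big)\,E\big[e^{-\lambda\kappa^{0,R}}\big].
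\]
\end{lemma}

\begin{proof}
Let $a=R/N$, and put $Z_t(j)=\bar X^a_t(aj+R\Z)$ for $j\in\Z/N\Z$. By Parseval's identity, $\kappa^{a,R}=a^{-1}\int_0^\infty|Z_t|^2dt$. For $u\in(i\R)^N$ define
\[
\mathcal S(u)=a\sum_j\Big(\frac{(u_{j+1}-u_j)^2}{2a^2}+\frac{u_j^{2+\beta}}{2+\beta}\Big).
\]
Then $a^{-1}\partial_j\mathcal S=u_j^{1+\beta}-a^{-2}(u_{j+1}-2u_j+u_{j-1})$. So, by the martingale problem,
\begin{equation}\label{expmart}
e^{-Z_t\cdot u}-a^{-1}\int_0^te^{-Z_r\cdot u}\,Z_r\cdot\nabla\mathcal S(u)\,dr
\end{equation}
is a martingale. Since $\operatorname{Re}\mathcal S(u)\le-c\sum_j|u_j|^{2+\beta}$, the function
\[
F(z)=\int_{(i\R)^N}e^{-z\cdot u+\mathcal S(u)/\lambda}\,du,\qquad z\in[0,\infty)^N,
\]
is bounded and continuous. Integration by parts gives
\[
\int_{(i\R)^N}\partial_j\mathcal S(u)\,e^{-z\cdot u+\mathcal S(u)/\lambda}\,du=\lambda z_jF(z).
\]
Integrating \eqref{expmart} against $e^{\mathcal S(u)/\lambda}du$, we see that
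$F(Z_t)-\lambda a^{-1}\int_0^t|Z_r|^2F(Z_r)\,dr$ is a martingale. Therefore
\[
F(Z_t)\exp\Big(-\lambda a^{-1}\int_0^t|Z_r|^2dr\Big)
\]
is a bounded martingale. Letting $t\to\infty$ gives
\begin{equation}\label{finite}
F(Z_0)=F(0)\,E\big[e^{-\lambda\kappa^{a,R}}\big].
\end{equation}

Substitute $u_j=isw_j$. By the choice of $s$ and $\tau$,
\[
\frac{\mathcal S(u)}\lambda=-\sum_j\Big(\frac{(w_{j+1}-w_j)^2}{4\tau/N}+\frac\tau NV(w_j)\Big).
\]
Let $B$ be the Brownian bridge from $0$ to $0$ of duration $\tau$, for the generator $d^2/dw^2$. Up to a non-zero factor that does not depend on $m\ge0$, $F(Z_0)$ equals
\[
(4\pi\tau)^{-1/2}\int_\R e^{-imsw}\,E\Big[\exp\Big(-\frac\tau N\sum_jV(w+B_{j\tau/N})\Big)\Big]dw .
\]
The exponential is bounded in modulus by $\exp(-c(|w|-\|B\|_\infty)_+^{2+\beta})$. By dominated convergence and the Feynman--Kac formula, the last display tends to $\operatorname{Tr}(e_me^{-\tau\mathcal H})$ as $N\to\infty$. The lemma follows from \eqref{finite} and \eqref{limits}.
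\end{proof}

\begin{proof}[Proof of part \textbf{(b)}]
By Theorem~\ref{main}(a), the left side of \eqref{BB} is $\Lambda(m):=E[e^{-\lambda\kappa}]$.

First, $\mathcal H$ has an eigenvalue. Otherwise $\operatorname{Tr}e^{-\tau\mathcal H}=0$ by Lidskii's theorem. By Lemma~\ref{trace}, the Fourier transform of the diagonal of the kernel would then vanish on a half-line. This transform is entire, so the diagonal would vanish. That is false for small $\tau$.

Let $E_1,\dots,E_r$ be the eigenvalues with the smallest real part $x$. Let $\mathsf P_j$ be their Riesz projections, $k_j$ the ranks of these projections, and $\mathsf D_j=(\mathcal H-E_j)\mathsf P_j$. As $\tau\to\infty$,
\[
e^{\tau x}e^{-\tau\mathcal H}=\sum_je^{-i\tau\operatorname{Im}E_j}e^{-\tau\mathsf D_j}\mathsf P_j+o(1)
\]
in trace norm. Each $\mathsf D_j$ is nilpotent, so $\operatorname{Tr}(e^{-\tau\mathsf D_j}\mathsf P_j)=k_j$. Lemma~\ref{trace} and \eqref{limits} now give
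\[
\sum_je^{-i\tau\operatorname{Im}E_j}\Big(\operatorname{Tr}\big(e_me^{-\tau\mathsf D_j}\mathsf P_j\big)-k_j\Lambda(m)\Big)\to0,\qquad\tau\to\infty .
\]
The brackets are polynomials in $\tau$ and the frequencies are distinct, so each bracket vanishes identically. That is, for all $m>0$,
\begin{equation}\label{coeff}
\operatorname{Tr}(e_m\mathsf P_j)=k_j\Lambda(m),\qquad\operatorname{Tr}(e_m\mathsf D_j^{\,l})=0\quad(l\ge1).
\end{equation}

Let $\phi_j$ span the eigenspace of $E_j$. There is a single Jordan block, so $\mathsf D_j^{k_j-1}\mathsf P_j$ has rank one and range $\mathbb C\phi_j$. Its kernel is symmetric, and hence equals $b_j\phi_j(w)\phi_j(w')$ with $b_j\ne0$. If $k_j\ge2$, then by \eqref{coeff} the entire function $m\mapsto\int e^{-imsw}\phi_j^2\,dw$ vanishes for $m>0$, which is impossible. Thus $k_j=1$ and $b_j\int\phi_j^2=1$. The first identity in \eqref{coeff} is now \eqref{BB} with $\phi=\phi_j$.

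Finally, \eqref{BB} determines $\phi_j^2$ up to a constant factor. So $\phi_j$ and $\phi_1$ are proportional on an interval where they do not vanish, and $E_j=E_1$. Therefore $r=1$.
\end{proof}

\end{document}
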